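\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\threading}{\textsc{Optimal Threading}}
\DeclareMathOperator{\dist}{dist}

\title{Graph Threading via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{threading} of a graph is a route for one string through tubes
(the edges) that holds the tubes together at every junction (the vertices).
Demaine, Kirkpatrick, and Lin showed that a shortest threading can be found in
polynomial time, for arbitrary tube lengths. We give a simpler proof. Place
$d(v)-2$ tokens on each vertex $v$ of degree $d(v)$. The optimal length is the
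total length of the tubes plus the least cost of pairing the tokens by nonempty
walks without U-turns. The problem is therefore solved by shortest paths and one
minimum-weight perfect matching, just like the Chinese postman problem.
The same argument recovers the original reduction with its running time, and
improves the worst case on $n$ vertices from $O(n^8\log n)$ to $O(n^3\log n)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A handful of straws becomes a polyhedron when a string is passed through them
in the right order and pulled tight. This mechanism, familiar from beadwork and
himmeli ornaments, also drives deployable structures. Demaine, Kirkpatrick, and
Lin~\cite{DKL} asked how little string it needs, and modeled the question as
follows.

Let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m$ edges, whose
degrees satisfy $2\le d(v)\le\Delta$. Each edge $e$ is a \defn{tube} of length
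$\ell(e)>0$, and $\ell(E)$ denotes the sum of these lengths. A walk makes a
\defn{U-turn} if it uses the same tube twice in a row. Given a closed walk, the
\defn{junction graph} $J(v)$ has the tubes at $v$ as its vertices, and one edge
for each passage of the walk through $v$, joining the tube of arrival to the
tube of departure. A \defn{threading} is a closed walk that uses every tube, has
no U-turn (read cyclically), and makes every $J(v)$ connected. Its \defn{count}
$x_e$ is the number of times it uses $e$. The \threading\ problem asks for a
threading of minimum length $\sum_e \ell(e)\,x_e$.

The main theorem of~\cite{DKL} is that \threading\ can be solved in polynomial
time, namely $O(nm\Delta^5\log n)$, by a reduction to minimum-weight perfect
matching. The proof has three stages. It characterizes the possible counts by
four families of constraints, using a greedy construction of junction graphs and
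Euler tours with forbidden patterns. It then shows by a case analysis that
optimal counts are at most $\Delta-1$. Finally, it encodes counts of that size as
perfect matchings in a gadget graph. A later paper on turn costs~\cite{Turn}
has a short pigeonhole argument that gives a weaker polynomial bound on the
counts. This could replace the second stage, but it leaves the other two in
place. We know of no other proof.

Our proof of polynomiality uses no constraint system, no bound on the counts,
and no gadget. The observation behind it is that, once one pass is removed from
every tube, the remaining string can be regarded as a collection of walks that
are constrained only by where they end. Each walk can then be shortened
independently of the others.

The resulting algorithm follows Edmonds and Johnson's solution of the Chinese
postman problem~\cite{EJ}. Gutin et al.~\cite{Gutin} extended that solution to
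properly colored tours by matching along shortest constrained walks, which, like
ours, may return to their starting vertex. Neither problem involves connected
junction graphs. Two of our ingredients appear already in~\cite{DKL}: splitting
$J(v)$ into a spanning tree and further edges, and placing $d(v)-2$ auxiliary
vertices at~$v$. We build trees by Pr\"ufer's method~\cite{Prufer}, and we merge
closed walks by the classical splicing argument for Euler tours
(see Kotzig~\cite{Kotzig} for tours with forbidden transitions). The only
substantial result we use without proof is an algorithm for weighted matching.

\paragraph*{Our Results.}
We reprove the main theorem of~\cite{DKL}, with arbitrary edge lengths
throughout. Running times count arithmetic operations and comparisons.
\begin{itemize}
\item In Section~\ref{sec:formulation}, we show that a threading amounts to one
  pass through each tube, together with extra string that has exactly $d(v)-2$
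  loose ends at each vertex~$v$.
\item In Section~\ref{sec:algorithm}, we deduce a formula for the optimal length
  and an $O(m^3)$-time algorithm for \threading. This completes the proof of
  polynomiality.
\item In Section~\ref{sec:special}, we refine the running time. We derive the
  bound $\Delta-1$ and the gadget reduction of~\cite{DKL}, and hence the time
  bound $O(nm\Delta^5\log n)$, which is better than $O(m^3)$ for small~$\Delta$.
  We also obtain $O(n^3\log n)$ time for all graphs.
\end{itemize}

\section{Problem Formulation}
\label{sec:formulation}

It helps to picture the string cut into pieces, one for each pass through a
tube, and tied back together at the junctions. We allow some of the knots to be
missing.

\begin{definition}[Stringing]
A \defn{stringing} places some number of \defn{strands} in each tube, called the
count of that tube. A strand in $uv$ has length $\ell(uv)$, one \defn{end} at
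$u$, and one end at~$v$. Some disjoint pairs of ends are tied into \defn{knots};
the two ends in a knot must lie at the same vertex and in different tubes. All
other ends are \defn{loose}. A \defn{surplus} is a stringing with exactly
$d(v)-2$ loose ends at every vertex~$v$.
\end{definition}

Following the knots divides the strands into closed pieces, called \defn{loops},
and open pieces. An open piece runs between two loose ends and traces a
\defn{link}: a walk with at least one edge and no U-turn. A link may start and
finish at the same vertex, even through the same tube. Conversely, any
collection of links can be laid down as a stringing, using a new strand for each
step.

The junction graph $J(v)$ of a stringing has one edge for each knot at $v$,
joining the two tubes involved. Thus a threading is the same as a stringing that
consists of a single loop and has connected junction graphs.

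We need only one operation. To \defn{swap} two strands in a tube $uv$, whose ends
are $p,p'$ at $u$ and $q,q'$ at $v$, replace the strands $pq$ and $p'q'$ by $pq'$
and $p'q$. This happens inside the tube, so it preserves the counts, the knots,
the loose ends, and the junction graphs.

\begin{theorem}\label{thm:surplus}
$G$ has a threading with counts $\{x_e\}$ if and only if it has a surplus with
counts $\{x_e-1\}$. Given the surplus, we can construct the threading in
$O(N\log N)$ time, where $N=\sum_e x_e$.
\end{theorem}

We prove the forward direction in Section~\ref{sec:untie} and the converse in
Section~\ref{sec:tie}.

\subsection{From a Threading to a Surplus}
\label{sec:untie}

At each vertex $v$, choose a spanning tree of $J(v)$ and untie its $d(v)-1$
knots. This creates $2d(v)-2$ loose ends at $v$. Every tube at $v$ receives at
least one of them, because a tree on two or more vertices has no isolated vertex.

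Each tube $uv$ now has a loose end at $u$ and a loose end at $v$. After at most
one swap, these are the two ends of a single strand. Delete that strand. Doing so
in every tube lowers each count by $1$ and leaves $(2d(v)-2)-d(v)=d(v)-2$ loose
ends at each~$v$. The result is a surplus. \qed

\subsection{From a Surplus to a Threading}
\label{sec:tie}

The loose ends at $v$ name a list of $d(v)-2$ tubes out of $d(v)$, with
repetitions allowed. Such a list is the Pr\"ufer code of a tree on the tubes.

\begin{lemma}[Pr\"ufer~\cite{Prufer}]\label{lem:tree}
Given $d\ge2$ labels and a list of $d-2$ of them, with repetitions allowed, there
is a tree on the labels in which the degree of each label is one more than its
number of occurrences in the list.
\end{lemma}

\begin{proof}
For $d=2$, take a single edge. Otherwise let $s$ be the first entry of the list,
and let $t$ be a label missing from the list. Remove that entry and the label
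$t$, apply induction, and attach $t$ to $s$ as a leaf.
\end{proof}

\paragraph*{Connecting the Junction Graphs:}
Given a surplus, take at each vertex $v$ the tree of Lemma~\ref{lem:tree} for the
list of tubes named by its loose ends. Add one new untied strand to every tube.
The number of loose ends that a tube has at $v$ now equals its degree in the tree.
So we can tie one knot for each tree edge, using every loose end at $v$ exactly
once. Afterward the stringing has counts $\{x_e\}$, it consists only of loops, and
every $J(v)$ contains a spanning tree.

\paragraph*{Obtaining a Single Loop:}
If two strands in one tube belong to different loops, swapping them merges those
loops. Repeat until all strands in each tube belong to the same loop. Two tubes
joined by a knot then carry the same loop. Since $J(v)$ is connected, so do all
tubes at $v$, and since $G$ is connected, so do all tubes. This one loop is the
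required threading.

\paragraph*{Running-Time Analysis:}
Each tree takes linear time if we maintain occurrence counts and a stack of
missing labels. To merge, keep the loops in a union--find structure. In each tube,
go through the strands once, swapping with the first strand whenever the two lie
on different loops. Loops never split, so one pass over the tubes suffices, and
the total time is $O(N\log N)$. \qed

\section{Polynomial-Time Algorithm via Perfect Matching}
\label{sec:algorithm}

By Theorem~\ref{thm:surplus}, it remains to find a shortest surplus. Let $D(u,v)$
be the minimum length of a link from $u$ to $v$, where $u=v$ is allowed. Create
$d(v)-2$ \defn{tokens} at each vertex $v$, for an even total of $2(m-n)$. Let $K$
be the complete graph on the tokens, where the edge between a token at $u$ and a
token at $v$ has weight $D(u,v)$.

\begin{algorithm}[\threading]\label{alg:main}\leavevmode
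\begin{enumerate}
\item Compute a shortest link from $u$ to $v$ for all $u,v\in V$.
\item Compute a minimum-weight perfect matching $M$ of $K$.
\item Lay down a shortest link for each edge of $M$, and convert this surplus
  into a threading by Theorem~\ref{thm:surplus}.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
The minimum length of a threading of $G$ is $\ell(E)+W^*$, where $W^*$ is the
minimum weight of a perfect matching of $K$. Algorithm~\ref{alg:main} finds a
threading of this length in $O(m^3)$ time.
\end{theorem}

\begin{proof}
Given a surplus, identify its loose ends at each vertex with the tokens there.
Its open pieces pair up the tokens, forming a perfect matching of $K$ whose weight
is at most the length of the surplus. Conversely, laying down a shortest link for
each edge of a perfect matching gives a surplus whose length is the weight of the
matching. Hence a shortest surplus has length $W^*$, and
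Theorem~\ref{thm:surplus} gives both the formula and the correctness of the
algorithm. We check below that all $D(u,v)$ are finite, and bound the running time.
\end{proof}

For example, with unit lengths, the tetrahedron has one token per vertex and
optimal length $6+2=8$. Two triangles sharing a vertex $v$ have two tokens, both
at $v$, and optimal length $6+D(v,v)=9$. A cycle has no tokens and is threaded once.

\subsection{Finding Shortest Links}
\label{sec:links}

Grow a shortest-path tree from $v$. For $u\ne v$, the tree path to $u$ is a link,
so $D(v,u)=\dist(v,u)$. For $u=v$, we use a familiar device from shortest-cycle
algorithms~\cite{IR}:
\[
D(v,v)=\min\bigl\{\dist(v,a)+\ell(ab)+\dist(b,v) : ab\in E \text{ is not a tree edge}\bigr\}.
\]
Indeed, a non-tree edge exists because $m\ge n$. Following the tree from $v$ to
$a$, crossing $ab$, and following the tree back to $v$ gives a link of the stated
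length. In the other direction, a link that stays inside a tree is a simple path.
So every link from $v$ to $v$ uses some non-tree edge $ab$, and is at least as long
as the corresponding term.

\subsection{Running-Time Analysis}
\label{sec:time}

A minimum-weight perfect matching in a graph with $p$ vertices, $q$ edges, and
real weights can be found in $O(p(q+p\log p))$ time~\cite{Gabow}. Step~2 therefore
takes $O(m^3)$ time. Step~1 takes $O(n^3)$ time by $n$ runs of Dijkstra's algorithm.
The $m-n$ chosen links have fewer than $2n$ edges each, so Step~3 takes
$O(mn\log n)$ time. As $n\le m$, the total is $O(m^3)$. \qed

\section{Special Cases}
\label{sec:special}

The matching step can be made faster when $G$ has low degree and when $G$ is dense.

\subsection{Low-Degree Graphs}
\label{sec:low}

We derive from Theorem~\ref{thm:surplus} the two statements on which the running
time of~\cite{DKL} rests. The first is their bound on the counts, which we prove
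by uncrossing links.

\begin{lemma}\label{lem:count}
Every optimal threading has $x_e\le\Delta-1$ for all $e\in E$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:surplus}, it suffices to show that a shortest surplus has at
most $\Delta-2$ strands in any tube $e=uv$. Such a surplus has no loop, because a
loop could be deleted. Cutting a strand in $e$ out of its link thus leaves two
walks in $G$, possibly without edges, that lead from $u$ and from $v$ to loose
ends. Call them the strand's \defn{$u$-arm} and \defn{$v$-arm}.

We claim that any two strands in $e$ have equal $u$-arms or equal $v$-arms. Suppose
instead that they have $u$-arms $A\ne A'$ and $v$-arms $B\ne B'$. Deleting the
longest common initial segment of $A$ and $A'$ and joining what remains gives a
link $A*A'$ between their far endpoints. Define $B*B'$ likewise.
\begin{itemize}
\item If the strands lie on different links, replace these links by $A*A'$ and $B*B'$.
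\item If one link traverses both strands in the same direction, it has the form
  $PeQeR$. Replace it by $PeR$.
\item If one link traverses them in opposite directions, say first from $u$ to $v$,
  then it begins with one $u$-arm reversed and finishes with the other. Replace it
  by $A*A'$.
\end{itemize}
Each replacement shortens the surplus and keeps the number of loose ends at every
vertex. This contradiction proves the claim.

If some two strands in $e$ have different $u$-arms, then they share a $v$-arm.
Every other strand in $e$ differs in $u$-arm from one of the two, and so has that
$v$-arm as well. Hence all strands in $e$ have a common arm on one side. Say this
arm has $k$ edges and finishes at $w$. Then each strand in $e$ is the $(k+1)$st
strand counted from some loose end at $w$, and there are only $d(w)-2\le\Delta-2$
such ends.
\end{proof}

The second statement concerns the gadget graph of~\cite[Section~4.2]{DKL}, which
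we call $H$. Put $\Delta-2$ candidate strands in every tube. The vertices of $H$
are the tokens and the ends of the candidates, and there are three kinds of edges:
\begin{itemize}
\item a \defn{black} edge of weight $0$ joins the two ends of each candidate;
\item a \defn{green} edge of weight $\frac12(\ell(e)+\ell(f))$ joins any two ends
  that lie at the same vertex in different tubes $e$ and $f$;
\item a \defn{blue} edge of weight $\frac12\ell(e)$ joins each end in tube $e$ to
  each token at the same vertex.
\end{itemize}

\begin{theorem}\label{thm:gadget}
$H$ has a perfect matching of weight $W$ if and only if $G$ has a threading of
length $\ell(E)+W$ with all counts at most $\Delta-1$. Consequently, \threading\
can be solved in $O(nm\Delta^5\log n)$ time.
\end{theorem}

\begin{proof}
A perfect matching of $H$ describes a surplus: black edges mark the unused
candidates, green edges are the knots, and blue edges assign the loose ends
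bijectively to the tokens. Every surplus with counts at most $\Delta-2$ has such a
description. A used strand in $e$ contributes $\frac12\ell(e)$ to the weight at
each of its ends, so weight equals length. The equivalence now follows from
Theorem~\ref{thm:surplus}.

By Lemma~\ref{lem:count}, a minimum-weight perfect matching of $H$ thus yields an
optimal threading. Each vertex of $G$ hosts $O(\Delta^2)$ ends and tokens, so $H$
has $O(n\Delta^4)$ edges, and it has $O(m\Delta)$ vertices. The matching bound of
Section~\ref{sec:time} becomes $O(nm\Delta^5+m^2\Delta^2\log n)$, which dominates
the other steps and is $O(nm\Delta^5\log n)$ because $m\le n\Delta$.
\end{proof}

If tube $e$ has room for only $c_e\ge1$ passes, the same equivalence holds with
$c_e-1$ candidates in $e$ and the condition $x_e\le c_e$. This covers the
capacity-limited variant mentioned in~\cite{DKL}.

\subsection{Dense Graphs}
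\label{sec:dense}

Tokens at the same vertex are interchangeable, so Algorithm~\ref{alg:main} need
not build $K$. A \defn{perfect $b$-matching} gives each edge a nonnegative integer
multiplicity so that every vertex $v$ has degree $b(v)$, where self-loops count
twice. Gabow~\cite{Gabow} finds one of minimum weight, in a graph with $p$ vertices
and $q$ edges including self-loops, in $O(p\log p\,(q+p\log p))$ time.

\begin{theorem}
\threading\ can be solved in $O(n^3\log n)$ time.
\end{theorem}

\begin{proof}
Take the complete graph on $V$ with a self-loop at each vertex, weights $D(u,v)$,
and $b(v)=d(v)-2$. Up to renaming the tokens at each vertex, its perfect
$b$-matchings are exactly the perfect matchings of $K$, with the same weights.
So Step~2 of Algorithm~\ref{alg:main} takes $O(n^3\log n)$ time, and the other two
steps also fit this bound by Section~\ref{sec:time}.
\end{proof}

For comparison, the bound $O(nm\Delta^5\log n)$ is $O(n^8\log n)$ when
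$m=\Theta(n^2)$.

\section{Future Work}

The Chinese postman problem is equivalent to finding a shortest $T$-join, which can
be done in $O(n(m+n\log n))$ time~\cite{Gabow}. Theorem~\ref{thm:main} suggests
asking whether \threading\ admits the same bound for all degrees. It would also be
interesting to know whether min--max theorems for $T$-joins have counterparts that
certify the optimality of a threading directly in~$G$.

\end{document}
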